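\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\U}{\mathcal U}
\newcommand{\SL}{{\rm SL}}
\newcommand{\irr}[1]{{\rm Irr}(#1)}
\newcommand{\cent}[2]{{\bf C}_{#1}(#2)}
\newcommand{\norm}[2]{{\bf N}_{#1}(#2)}
\newcommand{\bg}[2]{{\bf B}_{#1}(#2)}
\newcommand{\zent}[1]{{\bf Z}(#1)}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{Main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[Quadratic rational Frobenius groups]{On the classification of quadratic rational Frobenius groups}
\author{Claude}
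\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite group is \emph{quadratic rational} when the values of each of its irreducible complex characters generate a field of degree at most $2$ over $\Q$. Pacifici and Vergani determined the Frobenius groups with this property and showed that all of them are uniformly semi-rational. Their argument combines several structure theorems with computer calculations. We give a short proof by hand, which uses only textbook facts and no earlier classification of rational, cut or semi-rational Frobenius groups. It rests on two observations: a local argument shows that the order of the complement divides $240$, and a count of eigenspaces replaces the inspection of modules.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group, and write $\Q(\chi)$ for the field generated by the values of a character $\chi$. One says that $G$ is \emph{quadratic rational} if $|\Q(\chi):\Q|\leq 2$ for all $\chi\in\irr G$. There is a parallel notion for conjugacy classes: $G$ is \emph{semi-rational} if the generators of each cyclic subgroup meet at most two classes. Given an integer $r$ coprime to $|G|$, the group is \emph{$r$-semi-rational} if, for all $x\in G$, each generator of $\gen x$ is conjugate to $x$ or to $x^r$; it is \emph{uniformly semi-rational} if this holds for some $r$. The choice $r=1$ gives the \emph{rational} groups. The choice $r=-1$ gives the \emph{cut} groups, so named because they are the groups whose integral group ring has only trivial central units \cite{RS}.

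Rational Frobenius groups were classified by Darafsheh and Sharifi \cite{DS}, and cut Frobenius groups by B\"achle \cite{Bac}; the semi-rational case was investigated in \cite{ADD}. Pacifici and Vergani \cite{PV} then obtained the two theorems below, which have since been applied to Gruenberg--Kegel graphs in \cite{CDPRV} and \cite{JM}. Their proof, the only one we know of, uses Tent's theorem on the prime divisors of solvable quadratic rational groups \cite{Tent}, Zassenhaus's structure theory of Frobenius complements, and results from \cite{Bac} and \cite{CD}. It also relies on \texttt{GAP} to test complements, irreducible modules and their direct sums. The purpose of this paper is to give a proof that needs none of these.

Let $C_n$ be the cyclic group of order $n$, let $2O$ be the binary octahedral group, and set
$$Q_{4m}=\langle a,b\mid a^{2m}=1,\ b^2=a^m,\ a^b=a^{-1}\rangle .$$
Also, let $H_2$ be the semidirect product $C_3\rtimes Q_{16}$ in which the kernel of the action is $Q_8$. In \cite{PV}, the groups $Q_{12}$, $Q_{20}$, $Q_{24}$ and $2O$ are called $C_3\rtimes C_4$, $H_1$, $C_3\rtimes Q_8$ and $\SL_2(3).C_2$.

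\begin{ThmA}
Up to isomorphism, the complements of the quadratic rational Frobenius groups are
\begin{gather*}
C_2,\quad C_3,\quad C_4,\quad C_6,\quad Q_8,\quad Q_{12},\quad \SL_2(3),\quad C_3\times Q_8,\\
Q_{16},\quad Q_{20},\quad Q_{24},\quad 2O,\quad H_2,\quad \SL_2(5).
\end{gather*}
\end{ThmA}

In the next statement $n$, $a$, $b$ are positive integers. The symbol $C_p^m\rtimes H$ denotes a Frobenius group whose kernel is a \emph{homogeneous} $\F_pH$-module, that is, a direct sum of isomorphic irreducible modules. We will see that each such group in the list exists and is unique up to isomorphism. In $(C_5^a\times C_5^b)\rtimes C_4$, a generator of $C_4$ squares the elements of $C_5^a$ and cubes those of $C_5^b$.

\begin{Main}
A Frobenius group $G$ with kernel $K$ and complement $H$ is quadratic rational if and only if it is one of the groups described below. All these groups are uniformly semi-rational.
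\begin{enumerate}
\item The order of $H$ is even, and one of the following holds.
\begin{enumerate}
\item $G$ is rational, and it is one of
$$C_3^n\rtimes C_2,\qquad C_3^{2n}\rtimes Q_8,\qquad C_5^2\rtimes Q_8.$$
\item $G$ is cut but not rational, and it is one of
$$\begin{array}{lll}
C_3^{2n}\rtimes C_4, & C_5^n\rtimes C_4, & C_7^n\rtimes C_6,\\
C_5^2\rtimes Q_{12}, & C_5^2\rtimes\SL_2(3), & C_7^2\rtimes\SL_2(3),\\
C_7^{2n}\rtimes(C_3\times Q_8). & &
\end{array}$$
\item $G$ is not cut, it is $r$-semi-rational for some $r$ with $r^2\equiv 1$ modulo $\exp(G)$, and it is one of
$$C_3^{4n}\rtimes Q_{16},\qquad C_7^2\rtimes 2O.$$
\item $G$ is $r$-semi-rational for some $r$ with $r^4\equiv 1$ modulo $\exp(G)$, but for no $r$ with $r^2\equiv 1$, and it is one of
$$\begin{array}{lll}
C_5^n\rtimes C_2, & (C_5^a\times C_5^b)\rtimes C_4, & C_5^{2n}\rtimes C_6,\\
C_5^{2n+2}\rtimes Q_8, & C_5^{2n+2}\rtimes Q_{12}, & C_5^{2n+2}\rtimes\SL_2(3),\\
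C_5^{4n}\rtimes(C_3\times Q_8), & C_5^{4n}\rtimes Q_{16}, & C_5^{4n}\rtimes Q_{24},\\
C_5^{4n}\rtimes 2O, & C_5^{4n}\rtimes H_2, & C_{13}^n\rtimes C_6,\\
C_{13}^{2n}\rtimes(C_3\times Q_8), & C_3^{4n}\rtimes Q_{20}, & C_{11}^2\rtimes\SL_2(5).
\end{array}$$
\end{enumerate}
\item $H\cong C_3$, the group $G$ is cut, and one of the following holds.
\begin{enumerate}
\item $K$ is a cut $2$-group. In this case $|K|$ is a power of $4$, and $K'$ and $K/K'$ are abelian of exponent dividing $4$.
\item $K$ is a $7$-group of exponent $7$, each of whose cyclic subgroups is normalized by a conjugate of $H$. In this case $K'$ and $K/K'$ are elementary abelian.
\end{enumerate}
\end{enumerate}
\end{Main}

In \cite{PV}, part (2)(a) is printed with $|K|=4^a$ and $a$ even. As $A_4$ shows, this is a misprint for $|K|=2^a$ with $a$ even, which is the form given in \cite[Theorem~1.3]{Bac}.

As in \cite{Bac} and \cite{PV}, we first find the complements and then study the kernel through the eigenvalue property of \cite{FS}. Our main tool is the fact, recorded by del R\'io and Vergani \cite{dRV}, that an element $x$ of a quadratic rational group is conjugate to $x^{j^2}$ for all $j$ coprime to $|x|$. Two steps account for the simplification. Proposition~\ref{240} shows that $|H|$ divides $240$, with no hypothesis of solvability, and after this the complements are easily listed. Lemma~\ref{count} bounds $|K|$ whenever the required eigenvalues do not come from scalars. It settles all direct sums at once, and it accounts for the six isolated groups $C_p^2\rtimes H$ in the list.

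All groups below are finite.

\section{Elementary properties of quadratic rational groups}

Let $\U_n$ be the group of units of $\Z/n\Z$, of order $\phi(n)$. For $j\in\U_n$, let $\sigma_j$ be the automorphism of the $n$th cyclotomic field that raises the $n$th roots of unity to the $j$th power. If $x\in G$ has order $n$, we set
$$\bg Gx=\{j\in\U_n\mid x^j\text{ is conjugate to }x\text{ in }G\}\cong\norm G{\gen x}/\cent Gx .$$
The element $x$ is \emph{rational} in $G$ if $\bg Gx=\U_n$, and $G$ is $r$-semi-rational precisely when $\U_{|x|}=\bg Gx\cup r\bg Gx$ for all $x\in G$. Note that quadratic rationality passes to factor groups.

Both Lemma~\ref{basic}(1) and Lemma~\ref{usr} can be found in \cite{dRV}; we include direct proofs.

\begin{lemma}\label{basic}
Let $x$ be an element of order $n$ in a quadratic rational group $G$.
\begin{enumerate}
\item $\bg Gx$ contains all the squares of $\U_n$.
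\item $\phi(n)\leq 2\,|G:\gen x|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\chi\in\irr G$, the number $\chi(x)$ has degree at most $2$ over $\Q$, so it is fixed by every $\sigma_j^2$. Thus $\chi(x^{j^2})=\chi(x)$ for all $\chi$, which gives (1).

Now let $\lambda$ be a faithful linear character of $\gen x$, and $\chi$ an irreducible constituent of $\lambda^G$. The sum of the distinct Galois conjugates of $\chi$ has degree at most $2|G:\gen x|$, and its restriction to $\gen x$ contains the $\phi(n)$ Galois conjugates of $\lambda$. This gives (2).
\end{proof}

\begin{lemma}\label{usr}
Every uniformly semi-rational group is quadratic rational.
\end{lemma}

\begin{proof}
Let $G$ be $r$-semi-rational, $\chi\in\irr G$ and $x\in G$. Multiplication by $j\in\U_{|x|}$ permutes the (possibly equal) cosets $\bg Gx$ and $r\bg Gx$, so $\chi(x^j)+\chi(x^{jr})=\chi(x)+\chi(x^r)$. Hence $\chi+\chi^{\sigma_r}$ is rational valued, and every Galois conjugate of $\chi$ is $\chi$ or $\chi^{\sigma_r}$.
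\end{proof}

\section{Quadratic rational Frobenius complements}

We need the following classical facts. For (1)--(3), see \cite[Section~V.8]{Hup}, \cite[Theorem~6.34]{Isa} and \cite[Theorem~18.1]{Pas}; for (4), see \cite{Neu}.

\begin{lemma}\label{frob}
Let $G$ be a Frobenius group with kernel $K$ and complement $H$.
\begin{enumerate}
\item $|H|$ divides $|K|-1$, and $G$ is the union of $K$ and the conjugates of $H$. The non-principal irreducible characters of $K$ induce irreducibly to $G$. If $N<K$ is normal in $G$, then $G/N$ is a Frobenius group with kernel $K/N$.
\item The Sylow subgroups of $H$ are cyclic or generalized quaternion. A subgroup of $H$ whose order is a product of two primes is cyclic.
\item If $|H|$ is even, then $H$ has a unique involution. This involution inverts every element of $K$, and $K$ is abelian.
\item If $|H|=3$, then $K$ is nilpotent of class at most $2$.
\end{enumerate}
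\end{lemma}

When $|H|$ is even, we denote its (central) involution by $z$ and set $\overline H=H/\gen z$.

In the next proof, the treatment of $2$-elements is that of \cite[Section~1]{CDPRV}, and the proof that Sylow subgroups of odd order have prime order is that of \cite{Bac,PV}. The additional point is that together they force every odd prime divisor of $|H|$ to be $3$ or $5$.

\begin{proposition}\label{240}
Let $H$ be a quadratic rational Frobenius complement. Then $H$ has no element of order $16$, and $|H|$ divides $240$.
\end{proposition}

\begin{proof}
Suppose that $y\in H$ has order $16$. The $2$-group $\bg Hy$ is induced by a Sylow $2$-subgroup of $\norm H{\gen y}$. This subgroup contains $y$ and is cyclic or generalized quaternion, so $\bg Hy\subseteq\{\pm1\}$. But $9\in\bg Hy$ by Lemma~\ref{basic}(1), a contradiction. In particular, the $2$-part of $|H|$ divides $16$.

Let $q$ be an odd prime divisor of $|H|$, and let $x$ generate a Sylow $q$-subgroup. The order of $\bg Hx$ is coprime to $q$, and it is divisible by $\phi(|x|)/2$ by Lemma~\ref{basic}(1). Hence $|x|=q$, and this holds for every such $q$.

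By Lemma~\ref{frob}(2), the elements of prime order in $\norm H{\gen x}$ centralize $x$. In view of the previous paragraph, the cyclic group $\bg Hx$ is therefore a $2$-group. It is generated by the image of a $2$-element $y$, and $y^4$ centralizes $x$ because $y^8=1$. So $(q-1)/2$ divides $4$, that is, $q\in\{3,5\}$.
\end{proof}

Recall from \cite[Section~6.5]{CM} that, for $k=3,4,5$, the presentation
\begin{equation}\label{binary}
\langle a,b,c\mid a^2=b^3=c^k=abc\rangle
\end{equation}
defines the binary polyhedral groups $\SL_2(3)$, $2O$, $\SL_2(5)$. They embed in $\SL_2(\C)$, and their quotients by $abc=-1$ are $A_4$, $S_4$, $A_5$ respectively.

\begin{theorem}\label{complements}
Let $H$ be a quadratic rational Frobenius complement. Then either $H$ is one of the fourteen groups in Theorem~{\rm A}, or $|H|$ is even and $\overline H\cong S_5$.
\end{theorem}

\begin{proof}
Let $S$ be a Sylow $2$-subgroup of $H$. By Proposition~\ref{240}, a $2$-complement of $H$, if there is one, is cyclic of order dividing $15$.

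\smallskip
\emph{Case 1: $H$ has a normal $2$-complement $M$.} Then $S\cong H/M$ is quadratic rational, so it is not $C_8$. Thus $S$ is one of $1$, $C_2$, $C_4$, $Q_8$, $Q_{16}$, and we may assume $M\neq1$.

Let $|M|=3$. Then $D=\cent SM$ has index at most $2$ in $S$, and it contains $z$ if $S\ne1$. By Lemma~\ref{basic}(2), $H$ is not $C_{12}$ and has no element of order $24$. So $(S,D)$ is one of
$$(1,1),\quad (C_2,C_2),\quad (C_4,C_2),\quad (Q_8,Q_8),\quad (Q_8,C_4),\quad (Q_{16},Q_8),$$
and $H$ is $C_3$, $C_6$, $Q_{12}$, $C_3\times Q_8$, $Q_{24}$ or $H_2$ respectively.

Suppose instead that $M$ has an element $x$ of order $5$, and set $D=\cent Sx$. For $u\in D$, the element $xu$ is conjugate to $(xu)^9=x^{-1}u$. A conjugating element inverts $x$ and centralizes $u$, and so does its projection to $S$. Hence $\cent Su\not\subseteq D$ for all $u\in D$; in particular, the cyclic group $S/D$ is non-trivial. If $S$ were $Q_8$ or $Q_{16}$, then $D$ would be a maximal subgroup of $S$, and each of these contains an element $u$ with $\cent Su=\gen u$. Therefore $S$ is cyclic, and $z\in D<S$ gives $S\cong C_4$. Now $M\gen z$ is cyclic of index $2$, so Lemma~\ref{basic}(2) yields $|M|=5$ and $H\cong Q_{20}$.

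\smallskip
\emph{Case 2: $H$ has no normal $2$-complement.} We first show that $\overline H$ is $A_4$, $S_4$, $A_5$ or $S_5$. The non-solvable groups of order dividing $120$ are $A_5$, $S_5$, $A_5\times C_2$ and $\SL_2(5)$. The last two have Sylow $2$-subgroups $C_2^3$ and $Q_8$, whereas $S/\gen z$ is cyclic or dihedral. So we may assume that $H$ is solvable.

Let $M$ be a $2$-complement and $Q={\bf O}_2(H)$. If $M$ centralized $Q$, then it would centralize the Fitting subgroup of $H$, hence lie in it and be normal. So ${\rm Aut}(Q)$ is not a $2$-group. It follows that $Q\cong Q_8$, and that $H/\cent HQ$ is $A_4$ or $S_4$. Since $MQ/Q$ is cyclic of index at most $2$ in $H/Q$, Lemma~\ref{basic}(2) gives $|M|=3$. Then $\cent HQ$ is a normal $2$-subgroup, so it equals $\zent Q=\gen z$, as required.

Finally, if $\overline H$ is $A_4$, $S_4$ or $A_5$, then it is generated by three elements of orders $2$, $3$, $k$ with product $1$, where $k=3,4,5$ respectively. Both preimages in $H$ of an involution of $\overline H$ have square $z$, while an element of odd order $m$ has a preimage with $m$th power $z$. We can thus lift the last two generators to $b$ and $c$ with $b^3=c^k=z$, and then lift the first to $a$ with $abc=z$; automatically $a^2=z$. So $H$ is a quotient of the group \eqref{binary}, and the two have the same order.
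\end{proof}

Next we collect what we need about the fourteen groups. Their element orders divide $8$, $10$ or $12$, and their centers have order $2$ except for $C_3$, $C_4$, $C_6$ and $C_3\times Q_8$. If $\overline H\cong S_5$, then again the element orders divide $8$, $10$ or $12$ and the center has order $2$. We write $n_k$ for the number of elements of order $k$ in $H$. For $|H|$ even we have $n_6=n_3$, and $n_4$ is twice the number of involutions of $\overline H$; its values are in Table~\ref{data}.

\begin{lemma}\label{ratH}
Let $H$ be one of the groups in Theorem~{\rm A}.
\begin{enumerate}
\item $H$ is cut if and only if it is among the first eight, and it is rational if and only if it is $C_2$ or $Q_8$.
\item $H$ is $s$-semi-rational for some $s$. Every such $s$ satisfies $s^4\equiv1$ modulo $\exp(H)$, and it satisfies $s^2\equiv 1$ if and only if $5\nmid|H|$.
\end{enumerate}
\end{lemma}

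\begin{proof}
We have $\U_{|x|}=\pm\bg Hx$ if $\phi(|x|)\leq2$. The same holds if $x$ has order $12$ and lies in a subgroup $C_3\times Q_8$, since then $7\in\bg Hx$. The first eight groups have no other elements, so they are cut. Among them $C_2$ and $Q_8$ are rational, and the others map onto $C_3$ or $C_4$.

Each of the last six groups does have other elements $x$. These have order $12$ if $H=Q_{24}$, and order $5$, $8$ or $10$ otherwise. Such an $x$ is inverted inside a subgroup $Q_{16}$, $Q_{20}$ or $Q_{24}$. Comparing eigenvalues in $\SL_2(\C)$ (for $H_2$, after passing to the quotient $Q_{16}$), we get $\bg Hx=\{\pm1\}$. So these six groups are not cut.

If $H\neq Q_{24}$ we can take $s=-13$, which is $-1$ modulo $12$ and is not $\pm1$ modulo $5$ or $8$. In $Q_{24}$ every element is conjugate to its inverse, so we can take $s=5$. Finally, $\exp(H)$ divides $120$, and it divides $24$ if $5\nmid|H|$; the groups $\U_{120}$ and $\U_{24}$ have exponents $4$ and $2$. If $5$ divides $|H|$, then an element of order $5$ forces $s\equiv\pm2$ modulo $5$.
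\end{proof}

A module, or the character it affords, is \emph{fixed-point free} if no non-identity element has the eigenvalue $1$. It is enough to test elements of prime order. Each of the fourteen groups has a fixed-point free irreducible character $\chi$, obtained as follows.
\begin{itemize}
\item For a cyclic group, take a faithful linear character.
\item For $Q_{4m}$, $\SL_2(3)$, $2O$ and $\SL_2(5)$, take the embedding in $\SL_2(\C)$. The trace of an element of order $n$ generates $\Q(\cos(2\pi/n))$.
\item For $C_3\times Q_8$, take the product $\psi$ of the characters chosen for the factors.
\item For $H_2$, induce $\psi$ from the subgroup $C_3\times Q_8$, which contains all the elements of prime order. The result is $\psi+\overline\psi$ on this subgroup and $0$ elsewhere.
\end{itemize}
This gives the columns $\chi(1)$ and $\Q(\chi)$ of Table~\ref{data}. The last two columns then follow from Lemma~\ref{modules}. The Galois conjugacy established at the start of its proof is known; see for instance \cite{Zha}.

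\begin{table}[ht]
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$H$ & $n_4$ & $\chi(1)$ & $\Q(\chi)$ & $d_3$ & $d_5$\\
\hline
$C_2$ & $0$ & $1$ & $\Q$ & $1$ & $1$\\
$C_3$ & $0$ & $1$ & $\Q(\sqrt{-3})$ & -- & $2$\\
$C_4$ & $2$ & $1$ & $\Q(\sqrt{-1})$ & $2$ & $1$\\
$C_6$ & $0$ & $1$ & $\Q(\sqrt{-3})$ & -- & $2$\\
$Q_8$ & $6$ & $2$ & $\Q$ & $2$ & $2$\\
$Q_{12}$ & $6$ & $2$ & $\Q$ & -- & $2$\\
$\SL_2(3)$ & $6$ & $2$ & $\Q$ & -- & $2$\\
$C_3\times Q_8$ & $6$ & $2$ & $\Q(\sqrt{-3})$ & -- & $4$\\
\hline
$Q_{16}$ & $10$ & $2$ & $\Q(\sqrt2)$ & $4$ & $4$\\
$Q_{20}$ & $10$ & $2$ & $\Q(\sqrt5)$ & $4$ & --\\
$Q_{24}$ & $14$ & $2$ & $\Q(\sqrt3)$ & -- & $4$\\
$2O$ & $18$ & $2$ & $\Q(\sqrt2)$ & -- & $4$\\
$H_2$ & $18$ & $4$ & $\Q$ & -- & $4$\\
$\SL_2(5)$ & $30$ & $2$ & $\Q(\sqrt5)$ & -- & --\\
\hline
\end{tabular}
\medskip
\caption{The fourteen complements. A dash under $d_p$ means that $p$ divides $|H|$.}
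\label{data}
\end{table}

\begin{lemma}\label{modules}
Let $H$ and $\chi$ be as in Table~$\ref{data}$, and let $p$ be an odd prime not dividing $|H|$.
\begin{enumerate}
\item If $\Q(\chi)=\Q(\sqrt\delta)\neq\Q$, with $\delta$ as in the table and a square modulo $p$, then there are exactly two irreducible fixed-point free $\F_pH$-modules. They have dimension $d_p=\chi(1)$, and an automorphism of $H$ interchanges them.
\item Otherwise there is exactly one, of dimension $d_p=\chi(1)\,|\Q(\chi):\Q|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta$ be the sum of the Galois conjugates of any fixed-point free irreducible character of $H$. In a representation affording $\eta$, the eigenvalues of an element $h$ are the primitive $|h|$th roots of unity, all with the same multiplicity. So $\eta(h)/\eta(1)$ is determined by $|h|$, and any two such sums are proportional. Hence the fixed-point free irreducible characters of $H$ are just the Galois conjugates of $\chi$.

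As $p\nmid|H|$, the Brauer characters of the irreducible $\F_pH$-modules are the sums over the orbits of $\sigma_p$ on $\irr H$ (see \cite[Theorems~9.21 and~15.13]{Isa}). Moreover, $\sigma_p$ fixes $\sqrt\delta$ if and only if $\delta$ is a square modulo $p$. This gives the number of modules and their dimension.

It remains to find an automorphism that moves $\chi$ when $\chi$ is irrational. For the cyclic groups and $C_3\times Q_8$, invert the cyclic factor. For $Q_{4m}$, fix $b$ and send $a$ to $a^j$, where $j\in\U_{2m}\setminus\{\pm1\}$. For $2O$, multiply by $z$ the elements outside the subgroup $\SL_2(3)$; this interchanges the values $\pm\sqrt2$. For $\SL_2(5)$, conjugate by ${\rm diag}(2,1)\in{\rm GL}_2(5)$, which sends some element of order $5$ to its square.
\end{proof}

\section{On the kernel of a quadratic rational Frobenius group}

From now on, $G$ is a Frobenius group with kernel $K$ and complement $H$. If $G$ is quadratic rational then so is $H\cong G/K$, and Theorem~\ref{complements} applies. In particular, either $|H|$ is even or $H\cong C_3$. The choice of $j$ in the next proof follows a device used in \cite[Section~1]{CDPRV}.

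\begin{lemma}\label{pgroup}
If $G$ is quadratic rational, then $K$ is a $p$-group for some prime $p$. If $p$ is odd, then $\zent K$ is elementary abelian.
\end{lemma}

\begin{proof}
By Lemma~\ref{frob}, $K$ is nilpotent. So it suffices to exclude an element $x\in\zent K$ of order $pq$, where $p\leq q$ are primes and $q$ is odd. We have $pq\neq6$, because $|H|$ is divisible by $2$ or $3$. The kernel of $\U_{pq}\to\U_p$ is then cyclic of order at least $3$, so it contains some $j$ with $j^2\neq1$. By Lemma~\ref{basic}(1) there is $g\in G$ with $x^g=x^{j^2}\neq x$. But $g$ centralizes the non-trivial element $x^q$ of $K$, so $g\in K$. This contradicts $x\in\zent K$.
\end{proof}

Suppose that $K$ is an elementary abelian $p$-group, and regard it as a fixed-point free $\F_pH$-module, written additively. The stabilizer in $H$ of a line $\gen v$ acts faithfully on that line. It is therefore cyclic, and isomorphic to $\bg Gv\leq\F_p^\times$. In this setting, the definition in \cite{FS} takes the following form.

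\begin{definition}
Let $k$ be a divisor of $p-1$. The module $K$ has the \emph{$k$-eigenvalue property} if $k$ divides $|\bg Gv|$ for all non-zero $v\in K$.
\end{definition}

The property certainly holds if an element of order $k$ in $H$ acts as a scalar. The role of scalars was noticed in \cite[Lemma~4.4]{Bac}, for sums of copies of one module. Part (1) of the next lemma applies to every module; its proof is a form of the classical lower bound for the size of a partition of a vector space (see \cite{Beu}).

\begin{lemma}\label{count}
Let $K$ be a non-zero fixed-point free $\F_pH$-module, and let $k$ divide $p-1$.
\begin{enumerate}
\item If $K$ has the $k$-eigenvalue property, then either an element of order $k$ in $H$ acts as a scalar, or
$$p^2\leq|K|\leq(n_k-1)^2.$$
\item If $|K|=p^2$ and $H$ has $(p+1)/2$ cyclic subgroups of order $k$, then $K$ has the $k$-eigenvalue property.
\end{enumerate}
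\end{lemma}

\begin{proof}
For (1), fix $\alpha\in\F_p^\times$ of order $k$. For $h\in H$ of order $k$, set $K_h=\{v\in K\mid vh=\alpha v\}$. These $n_k$ subspaces cover $K$ by hypothesis, and $K_g\cap K_h=0$ for $g\neq h$ because the action is fixed-point free. Assume that they are all proper, so that $|K|\geq p^2$. Given $h$, choose $v\notin K_h$. The coset $v+K_h$ misses $K_h$ and meets every other $K_g$ in at most one point, whence $|K_h|\leq n_k-1$. Counting non-zero vectors, we obtain $|K|-1\leq n_k(n_k-2)$, as claimed.

For (2), a cyclic subgroup of order $k$ is diagonalizable over $\F_p$, so it stabilizes at least two lines. No line is stabilized by two such subgroups, since its stabilizer is cyclic. This accounts for all the $p+1$ lines of $K$.
\end{proof}

\begin{theorem}\label{even}
Let $|H|$ be even. Then $G$ is quadratic rational if and only if $H$ is in Table~$\ref{data}$, $K$ is an elementary abelian $p$-group, and one of the following holds.
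\begin{enumerate}
\item $p\in\{3,5\}$.
\item $p\in\{7,13\}$, $H$ is $C_6$ or $C_3\times Q_8$, and $K$ is homogeneous.
\item $|K|=p^2$, and $(p,H)$ is $(7,\SL_2(3))$, $(7,2O)$ or $(11,\SL_2(5))$.
\end{enumerate}
In these cases, $G$ is $r$-semi-rational for some $r$ with $r^4\equiv1$ modulo $\exp(G)$.
\end{theorem}

\begin{proof}
Let $G$ be quadratic rational. By Lemmas~\ref{frob}(3) and~\ref{pgroup}, $K$ is an elementary abelian $p$-group with $p$ odd. By Lemma~\ref{basic}(1), it has the $k$-eigenvalue property for $k=(p-1)/2$. If $p\leq5$, then $\overline H\not\cong S_5$ because $p\nmid|H|$, and we have (1). So let $p\geq7$. Since $k$ is the order of an element of $H$, it divides $8$, $10$ or $12$. Thus $(p,k)$ is one of
$$(7,3),\quad(11,5),\quad(13,6),\quad(17,8).$$

If an element of order $k$ acts as a scalar, then it is central in $H$. Hence $H$ is $C_6$ or $C_3\times Q_8$, $p$ is $7$ or $13$, and an element of order $3$ acts as a scalar on $K$. That element acts as different scalars on the two modules of Lemma~\ref{modules}(1), so (2) holds.

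Otherwise, Lemma~\ref{count}(1) gives $p^2\leq|K|\leq(n_k-1)^2$. Note that a Sylow $2$-subgroup of $H$ has at most four elements of order $8$.
\begin{itemize}
\item If $H$ is solvable, then $n_5\leq4$, $n_8\leq12$ and $n_3=n_6\leq8$, with $n_3=8$ only for $\SL_2(3)$ and $2O$. So $|K|=7^2$ and $H$ is one of these two groups.
\item If $\overline H$ is $A_5$ or $S_5$, then $n_3=n_6=20$, $n_5=24$ and $n_8\leq60$. Thus $n_k<p^2$ and $|K|<p^4$. Now $5$ divides $|K|-1$, while $7$, $13$ and $17$ have order $4$ modulo $5$. So $p=11$, and $|K|\leq23^2$ forces $|K|=11^2$. Then $|H|$ divides $120$, and $H\cong\SL_2(5)$.
\end{itemize}
In both cases (3) holds.

Conversely, in each of (1)--(3) the module $K$ has the $\frac{p-1}2$-eigenvalue property. Indeed, in (1) the involution $z$ acts as $-1$, and in (2) the center $C_6$ of $H$ acts by scalars. In (3) we apply Lemma~\ref{count}(2), since $\SL_2(3)$ and $2O$ have four subgroups of order $3$, and $\SL_2(5)$ has six of order $5$. So $\bg Gv$ contains the squares of $\F_p^\times$ for all non-zero $v\in K$. Every element outside $K$ is conjugate to some $h\in H$, and $\bg Gh=\bg Hh$ because $H\cong G/K$. For $r$ coprime to $|G|$, we obtain the following criterion.
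\begin{itemize}
\item[$(*)$] \emph{$G$ is $r$-semi-rational if and only if $H$ is $r$-semi-rational and, unless all the elements of $K$ are rational in $G$, $r$ is a non-square modulo $p$.}
\end{itemize}
Take $s$ as in Lemma~\ref{ratH}(2). Let $t=-1$ if $p\in\{3,7,11\}$, let $t=2$ if $p=5$, and let $t=5$ if $p=13$. Then $t$ is a non-square and $t^4\equiv1$ modulo $p$. If $r\equiv s$ modulo $\exp(H)$ and $r\equiv t$ modulo $p$, then $G$ is $r$-semi-rational and $r^4\equiv1$ modulo $\exp(G)$. By Lemma~\ref{usr}, $G$ is quadratic rational.
\end{proof}

\section{Proof of the Main Theorem}

For $|H|$ even, it remains to distribute the groups of Theorem~\ref{even} among (a)--(d). This takes one more application of Lemma~\ref{count}.

\begin{proposition}\label{ratK}
Let $G$ be one of the groups in Theorem~$\ref{even}$, with $p\in\{5,13\}$. All the elements of $K$ are rational in $G$ if and only if $G$ is one of
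$$C_5^n\rtimes C_4,\qquad C_5^2\rtimes Q_8,\qquad C_5^2\rtimes Q_{12},\qquad C_5^2\rtimes\SL_2(3).$$
\end{proposition}

\begin{proof}
The condition on $K$ implies the $4$-eigenvalue property, and for $p=5$ it is equivalent to it. The listed groups have this property: in the first $H$ acts by scalars, and in the others $H$ has three cyclic subgroups of order $4$, so Lemma~\ref{count}(2) applies.

Conversely, assume the $4$-eigenvalue property. If an element of order $4$ acts as a scalar, then it is central; so $H\cong C_4$, $p=5$ and $K$ is homogeneous. Otherwise $p^2\leq|K|\leq(n_4-1)^2$. This excludes $p=13$, for which $n_4\leq6$. For $p=5$ it gives $n_4\geq6$ and $|K|\leq17^2<5^4$, and Table~\ref{data} leaves only the last three groups.
\end{proof}

\begin{proof}[Proof of the Main Theorem for $|H|$ even]
By Maschke's theorem and Lemma~\ref{modules}, the groups in Theorem~\ref{even}(1) are the groups $C_p^{nd_p}\rtimes H$ read from Table~\ref{data}, together with $(C_5^a\times C_5^b)\rtimes C_4$. Indeed, for $p\leq5$ there are two irreducible fixed-point free modules only when $(p,H)=(5,C_4)$. In parts (2) and (3) of Theorem~\ref{even} we have $d_p=\chi(1)$, because $-3$ is a square modulo $7$ and $13$, $2$ is a square modulo $7$, and $5$ is a square modulo $11$. Altogether we obtain exactly the groups displayed in part (1) of the Main Theorem. Lemma~\ref{modules} also shows that they exist and are unique up to isomorphism.

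We now apply $(*)$. If $5$ divides $|H|$, then $G$ is as in (d) by Lemma~\ref{ratH}(2). The same is true if $p\in\{5,13\}$ and $G$ is not listed in Proposition~\ref{ratK}, since $\pm1$ are squares modulo $p$. The following groups are left:
\begin{itemize}
\item those with $p=3$ and $H\in\{C_2,\,C_4,\,Q_8,\,Q_{16}\}$;
\item those listed in Proposition~\ref{ratK};
\item those with $p=7$, where $H\in\{C_6,\,C_3\times Q_8,\,\SL_2(3),\,2O\}$.
\end{itemize}
In the first two cases the elements of $K$ are rational in $G$, and in the third $-1$ is a non-square modulo $p$. So we can always take $r\equiv-1$ modulo $p$. By Lemma~\ref{ratH}, $G$ is then as in (a) if $H$ is $C_2$ or $Q_8$, as in (c) if $H$ is $Q_{16}$ or $2O$, and as in (b) otherwise.
\end{proof}

\begin{proof}[Proof of the Main Theorem for $|H|$ odd]
Suppose first that $H\cong C_3$ and that $K$ is as in (2)(a) or (2)(b). In the latter case, $\bg Gx\supseteq\{1,2,4\}$ for $1\neq x\in K$. So in both cases $\U_{|x|}=\pm\bg Gx$ for all $x\in K$. The other elements of $G$ have order $3$. Hence $G$ is cut, and it is quadratic rational by Lemma~\ref{usr}.

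Conversely, let $G$ be quadratic rational. We know that $H=\gen h$ has order $3$, and that $K$ is a $p$-group with $K'\subseteq\zent K$. Commutators in $K$ are thus multiplicative in each variable, so $\exp(K')$ divides $\exp(K/K')$.

\smallskip
\emph{Case 1: $p=2$.} Let $\theta\in\irr K$ be non-principal, so that $\theta^G\in\irr G$. An automorphism of the $|K|$th cyclotomic field that fixes $\theta^G$ permutes the three $H$-conjugates of $\theta$. Its order is a power of $2$, so it fixes one of them, and hence it fixes all the values of $\theta$. Therefore $\Q(\theta)=\Q(\theta^G)$ has degree at most $2$.

Let $\rho$ be a representation affording $\theta$, and let $x\in K$. If $\rho(x)$ is not scalar, then for some $y\in K$ the matrix $\rho([x,y])$ is a scalar $\varepsilon\neq1$. From $\theta(x)=\theta(x^y)=\varepsilon\theta(x)$ we get $\theta(x)=0$. If $\rho(x)$ is scalar, then it is a $2$-power root of unity in $\Q(\theta)$, hence a fourth root of unity. So all the characters of $K$ have values in $\Q(i)$. It follows that $x^j$ is conjugate to $x$ in $K$ whenever $j\equiv1$ modulo $4$. Thus $K$ is cut, and $\exp(K/K')$ divides $4$. Finally, $|K|\equiv1$ modulo $3$, so $|K|$ is a power of $4$ and (2)(a) holds.

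\smallskip
\emph{Case 2: $p$ is odd.} For $x\in\zent K$ of order $p$, the order of $\bg Gx$ divides $3$ and is divisible by $(p-1)/2$. As $p\neq3$, we get $p=7$. Now Lemma~\ref{basic}(1) shows that $3$ divides $|\bg Gx|$ for all non-trivial $x\in K$. By Sylow's theorem, $\gen x$ is normalized by a conjugate of $H$.

By Lemma~\ref{pgroup} applied to $G/K'$, the group $K/K'$ is elementary abelian, and hence so is $K'$. Since $h$ stabilizes every line of $K/K'$, it acts there as a scalar $w\in\{2,4\}$. Consequently, it raises every element of $K'$ to the power $w^2$. Given $x\in K$, write $x^h=x^wc$ with $c\in K'$. As $x^7\in K'$, we have
$$(x^7)^{w^2}=(x^7)^h=(x^wc)^7=(x^7)^w.$$
But $w^2-w$ is coprime to $7$, so $x^7=1$ and (2)(b) holds.
\end{proof}

Theorem~A follows: its thirteen groups of even order are the complements that appear in part (1) of the Main Theorem, and $C_3$ is the complement of $A_4$.

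\begin{rem}
The same proof recovers the fact, observed in \cite{PV}, that a Frobenius group is semi-rational if and only if it is quadratic rational. Semi-rationality passes to factor groups, and it implies both parts of Lemma~\ref{basic}, since $\bg Gx$ has index at most $2$ in $\U_{|x|}$ and order at most $|G:\gen x|$. The only other use of quadratic rationality was in Case~1 of the last proof, to show that a scalar $\rho(x)$ has order dividing $4$. If $G$ is semi-rational there, then so is $K$, because for $x\in K$ the $2$-group $\bg Gx$ equals $\bg Kx$. Hence $\rho(K)$ is a semi-rational $2$-group, and its central elements have order dividing $4$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ADD} S.~H. Alavi, A. Daneshkhah and M.~R. Darafsheh, \emph{On semi-rational Frobenius groups}, J. Algebra Appl. \textbf{15} (2016), 1650033.

\bibitem{Bac} A. B\"achle, \emph{Integral group rings of solvable groups with trivial central units}, Forum Math. \textbf{30} (2018), 845--855.

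\bibitem{Beu} A. Beutelspacher, \emph{Blocking sets and partial spreads in finite projective spaces}, Geom. Dedicata \textbf{9} (1980), 425--449.

\bibitem{CD} D. Chillag and S. Dolfi, \emph{Semi-rational solvable groups}, J. Group Theory \textbf{13} (2010), 535--548.

\bibitem{CM} H.~S.~M. Coxeter and W.~O.~J. Moser, \emph{Generators and relations for discrete groups}, 4th ed., Springer, Berlin, 1980.

\bibitem{CDPRV} I. Crispi, S.~C. Deb\'on, E. Pacifici, \'A. del R\'io and M. Vergani, \emph{The Gruenberg--Kegel graph of finite solvable groups that are character-quadratic or semi-rational}, arXiv:2606.29037.

\bibitem{DS} M.~R. Darafsheh and H. Sharifi, \emph{Frobenius $\Q$-groups}, Arch. Math. (Basel) \textbf{83} (2004), 102--105.

\bibitem{dRV} \'A. del R\'io and M. Vergani, \emph{Uniformly semi-rational groups}, arXiv:2411.16563.

\bibitem{FS} E. Farias e Soares, \emph{Big primes and character values for solvable groups}, J. Algebra \textbf{100} (1986), 305--324.

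\bibitem{Hup} B. Huppert, \emph{Endliche Gruppen I}, Springer, Berlin, 1967.

\bibitem{Isa} I.~M. Isaacs, \emph{Character theory of finite groups}, Academic Press, New York, 1976.

\bibitem{JM} A. Jindal and S. Maheshwary, \emph{Prime and N-prime graphs of solvable uniformly semi-rational groups}, arXiv:2607.18880.

\bibitem{Neu} B.~H. Neumann, \emph{Groups with automorphisms that leave only the neutral element fixed}, Arch. Math. (Basel) \textbf{7} (1956), 1--5.

\bibitem{PV} E. Pacifici and M. Vergani, \emph{On quadratic rational Frobenius groups}, arXiv:2408.15841.

\bibitem{Pas} D.~S. Passman, \emph{Permutation groups}, Benjamin, New York, 1968.

\bibitem{RS} J. Ritter and S.~K. Sehgal, \emph{Integral group rings with trivial central units}, Proc. Amer. Math. Soc. \textbf{108} (1990), 327--329.

\bibitem{Tent} J.~F. Tent, \emph{Quadratic rational solvable groups}, J. Algebra \textbf{363} (2012), 73--82.

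\bibitem{Zha} X. Zhang, \emph{Counting invariants for torus quotients under FPF group actions}, arXiv:2609.27736.

\end{thebibliography}

\end{document}
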